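# Super-Brownian motion with a barrier, without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail of the mass absorbed at a barrier by supercritical super-Brownian motion. The result covers every branching mechanism with finite mean and every drift at or above the critical one. It gives a necessary and sufficient condition for the $1/(t\log^2t)$ law of Kyprianou, Murillo-Salas and Pérez, and this condition is strictly weaker than $L\log^2L$. We also find the laws that hold beyond this threshold and prove a local limit theorem. These results hold for branching Brownian motion too. Below the critical drift, we prove that the centred right-most point of the killed superprocess converges in law, again with no additional moment assumption.

## 1. Introduction

### 1.1 Setting

Let
$$\psi(\lambda)=-\alpha\lambda+\psi_0(\lambda),\qquad \psi_0(\lambda)=\beta\lambda^2+\int(e^{-\lambda y}-1+\lambda y)\,\Pi(dy),$$
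where $0<\alpha<\infty$, $\beta\ge0$ and $\int(|y|\wedge y^2)\Pi(dy)<\infty$. Put $c=\sqrt{2\alpha}$ and $\bar\Pi(t)=\Pi(t,\infty)$. We consider two models. In both, the motion is Brownian with drift $-\rho$, starts at $x>0$, and is absorbed at $0$.

* **SBM.** This is the superprocess with mechanism $\psi$ started from $\delta_x$. Here $\Pi$ lives on $(0,\infty)$ and $\psi(\infty)=\infty$. We write $\lambda^*$ for the positive root of $\psi$.
* **BBM.** This is branching Brownian motion started from one particle, with branching rate $\beta_0$ and offspring number $L$, where $\mathbb P(L=1)=0$ and $1<\mathbb EL<\infty$. Here $\beta=0$, $\Pi=\beta_0\mathbb P(L-1\in\cdot)$ and $\alpha=\beta_0(\mathbb EL-1)$.

Let $M_x$ be the total mass, or number of particles, absorbed at $0$. For $\rho\ge c$ put
$$a=\rho-\sqrt{\rho^2-c^2},\qquad b=\rho+\sqrt{\rho^2-c^2},\qquad d=b/a.$$
For SBM, let $X_t^+$ be the unabsorbed mass at time $t$, let $R_t$ be the supremum of its support, and let $\mathcal S$ be the event that $X^+$ survives. Some results use the compact support condition, which is assumed throughout [KMP]:
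$$\int^\infty\Big(\int_{\lambda^*}^\xi\psi(u)\,du\Big)^{-1/2}d\xi<\infty.\tag{K}$$

### 1.2 Previous results

Kyprianou, Murillo-Salas and Pérez [KMP] proved two theorems for SBM. First, if $\rho<c$, then $R_t/t\to c-\rho$ almost surely on $\mathcal S$. Second, if $\rho=c$ and
$$\int_1^\infty y(\log y)^{2+\varepsilon}\,\Pi(dy)<\infty\quad\text{for some }\varepsilon>0,\tag{1}$$
then
$$\mathbb P(M_x>t)\sim\frac{cxe^{cx}}{t\log^2t}.\tag{2}$$

The second theorem was transferred from Maillard's theorem for BBM [M]. The best sufficient condition I know of is $\mathbb E[L\log_+^2L]<\infty$, recorded in a remark in [M] that uses work of Yang and Ren. Maillard also found the asymptotics of $\mathbb P(M_x=k)$ for all $\rho\ge c$ when $L$ has exponential moments.

For branching random walks, Aïdékon, Hu and Zindy [AHZ] obtained the tail of the number of absorbed particles. They assume moments of order $1+\varepsilon$ in the critical case and $d+\varepsilon$ otherwise. Profeta [P] treats spectrally negative Lévy motions.

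Convergence in law of the right-most point is known for BBM with absorption [YZ, RSY]. For SBM without a barrier, it was proved in [RSZ] under (1) and a polynomial lower bound on $\psi$; see also [RYZ].

### 1.3 New results

Let $\rho\ge c$, and put
$$V(t)=\int(y-t)_+\Pi(dy),\qquad Q(r)=r^2+(b-a)r.$$
Choose any $t_0\ge1$ and $r(t_0)\in(0,a)$ with $Q(r(t_0))>2V(t_0)$, and solve
$$(a-r)\,t\,r'=2V(t)-Q(r),\qquad t\ge t_0.\tag{3}$$
We shall see that $r$ exists on $[t_0,\infty)$ and decreases to $0$.

**Theorem 1.** *For SBM and BBM, for every $\psi$ and every $\rho\ge c$, there is $\kappa\in(0,\infty)$ such that, for all $x>0$,*
$$\mathbb P(M_x>t)\sim\kappa\,\frac{e^{ax}}{at}\big(r(te^{-ax})-r(t)\big)\qquad(t\to\infty).$$
*Moreover $\kappa=1$, except possibly when $\rho>c$ and $\int_1^\infty y^d\,\Pi(dy)<\infty$.*

No regularity of $\Pi$ is assumed. The theorem has the following explicit consequences.

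**Corollary 2.** *Let $\rho=c$ and $x>0$.*

*(i) For $\gamma>0$, we have $\mathbb P(M_x>t)\sim\gamma cxe^{cx}/(t\log^2t)$ if and only if $\gamma\ge1$ and*
$$(\log t)^2\int_{(t,\infty)}y\,\Pi(dy)\longrightarrow\alpha\gamma(\gamma-1).$$
*In particular, (2) holds if and only if $\int_{(t,\infty)}y\,\Pi(dy)=o(1/\log^2t)$.*

*(ii) If $\bar\Pi(t)\sim A/(t(\log t)^{1+\theta})$ with $A>0$ and $0<\theta<2$, then*
$$\mathbb P(M_x>t)\sim\sqrt{A\theta/2}\;\frac{xe^{cx}}{t(\log t)^{1+\theta/2}}.$$

For example, if $\bar\Pi(t)\sim1/(t\log^3t\,\log\log t)$, then (2) holds although the $L\log^2L$ moment is infinite.

Write $C_p(x)=\int_0^xe^{au+ap(x-u)}du$. Thus $C_d(x)=(e^{bx}-e^{ax})/(b-a)$ when $\rho>c$.

**Corollary 3.** *Let $\rho>c$ and $x>0$.*

*(i) We have $\mathbb P(M_x>t)=O(t^{-d})$ if and only if $\int_1^\infty y^d\,\Pi(dy)<\infty$. In that case $\mathbb P(M_x>t)\sim\kappa' C_d(x)t^{-d}$, with $\kappa'\in(0,\infty)$ independent of $x$.*

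*(ii) If $\bar\Pi$ is regularly varying with index $-p$, where $1\le p<d$, then*
$$\mathbb P(M_x>t)\sim \frac{2C_p(x)}{b-ap}\,\bar\Pi(t).$$

Each of these asymptotics also holds locally.

**Theorem 4.** *Suppose that $-r'$ is regularly varying with index $-p$, as it is in all the cases of Corollaries 2 and 3. For SBM, assume (K) and let $\ell>0$ be arbitrary. For BBM, let $\ell$ be the largest integer such that $L-1\in\ell\mathbb Z$ almost surely. Then*
$$\mathbb P(t<M_x\le t+\ell)\sim\frac{p\ell}{t}\,\mathbb P(M_x>t).$$

Local asymptotics imply tail asymptotics by summation. So Theorem 4 replaces the exponential moments in Maillard's local theorem by necessary and sufficient conditions.

Our last result refines the first theorem of [KMP] under the same hypotheses. Let $Y$ be SBM with no drift and no barrier. Define $u$, $m_t$ and $m_t^*$ by
$$u(t,y)=-\log\mathbb P_{\delta_0}\big(Y_t(y,\infty)=0\big),\qquad u(t,m_t)=\lambda^*/2,\qquad m_t^*=ct-\tfrac3{2c}\log t.$$

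**Theorem 5.** *Consider SBM with (K) and $\rho<c$. There is a finite random variable $Z\ge0$, with $\{Z>0\}=\mathcal S$ almost surely, such that for all $y\in\mathbb R$,*
$$\lim_{t\to\infty}\mathbb P_{\delta_x}(R_t-m_t+\rho t\le y\mid\mathcal S)=\mathbb E_{\delta_x}\big[\exp(-Ze^{-cy})\mid\mathcal S\big].$$
*Under (1), $m_t-m_t^*$ has a finite limit. If $\int_1^\infty y\log^2y\,\Pi(dy)=\infty$, then $m_t-m_t^*\to-\infty$.*

We do not obtain an expansion of $m_t$ for general $\psi$.

**Method.** As in [N, M, KLMR], we start from the branching process $(M_x)_{x\ge0}$ and the differential equation for its mechanism. We then invert the Laplace transform in that equation. This gives an approximately linear equation for the tail of the jump measure, with an integrable relative error. A phase transition analogous to the one in Corollary 2 was found by Bouin and Henderson [BH] for fronts with a log-singular nonlinearity. Theorem 5 combines the steepness argument of [KPP] with conditioning at an early time, as in [LS].

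Standard facts on regular variation are taken from [BGT]. In Sections 2–5 we assume $\rho\ge c$.

## 2. The embedded branching process

Fix the starting point and lower the barrier. Then $(M_x)_{x\ge0}$ becomes a Markov branching process with $M_0=1$ and $\mathbb EM_x=e^{ax}$. It is a continuous-state branching process for SBM [KLMR, Theorem 3.1], and a continuous-time Galton–Watson process for BBM [M, Section 3].

Let $\Psi$ be its mechanism, so that $v=-\log\mathbb Ee^{-\lambda M_x}$ satisfies $\partial_xv=-\Psi(v)$. Put $\chi=0$ for SBM and $\chi=1$ for BBM. Then
$$2\rho\Psi+\Psi\Psi'-\chi\Psi^2=2\psi.\tag{4}$$
For SBM this follows from $\frac12\partial_x^2v-\rho\,\partial_xv=\psi(v)$. For BBM it is the identity
$$A'A=2\rho A-2\beta_0(\mathbb Es^L-s)$$
of [M, proof of Proposition 3.2], where $A(s)=s\Psi(-\log s)$.

For SBM, $\psi=O(\lambda^2)$ at infinity, so (4) excludes a Gaussian term in $\Psi$. Hence, in both models,
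$$\Psi(\lambda)=-a\lambda+G(\lambda),\qquad G(\lambda)=\int(e^{-\lambda z}-1+\lambda z)N(dz),\qquad\int(|z|\wedge z^2)N(dz)<\infty.$$
For BBM, $N$ is a finite measure on $\{-1,1,2,\dots\}$ with $\int z\,N(dz)=a$. The generator of $M$ is $y\mathcal Lf(y)$, where
$$\mathcal Lf(y)=af'(y)+\int\Delta_zf(y)N(dz),\qquad\Delta_zf(y)=f(y+z)-f(y)-zf'(y).$$
Since $a+b=2\rho$ and $ab=2\alpha$, equation (4) reads
$$bG-a\lambda G'+GG'=2\psi_0+\chi\Psi^2.\tag{5}$$

**Lemma 6.** *Let $f$ be smooth, zero on $(-\infty,\varepsilon]$ for some $\varepsilon>0$, and constant near $+\infty$. Then*
$$\begin{aligned}\int(bf-ayf')\,dN-\iint y\,[\Delta_zf(y)-f(z)]\,N(dy)N(dz)\qquad&\\ =2\int f\,d\Pi+\chi\iint[f(y+z)-f(y)-f(z)]\,N(dy)N(dz).&\end{aligned}$$

*Proof.* For smooth $f$ with $f,\dots,f'''$ bounded on $[-2,\infty)$, set
$$\begin{aligned}Tf={}&b\int\Delta_yf(0)N(dy)-a\int y[f'(y)-f'(0)]N(dy)\\&-\iint y[\Delta_zf(y)-\Delta_zf(0)]N(dy)N(dz)-2\beta f''(0)-2\int\Delta_yf(0)\Pi(dy)\\&-\chi\iint[f(y+z)-f(y)-f(z)+f(0)]N(dy)N(dz).\end{aligned}$$
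We have $|\Delta_zf(y)-\Delta_zf(0)|\le C\|f\|_{C^3}(|y|\wedge1)(|z|\wedge z^2)$. So $T$ is a tempered distribution supported in $[-2,\infty)$. Its Laplace transform vanishes by (5). Thus $Tf=0$ for compactly supported $f$, and by dominated convergence also for $f$ as in the statement. ∎

**Lemma 7.** *The measure $N$ does not have finite moments of all orders $k\ge2$.*

*Proof.* Suppose it does. For SBM, $G$ is then smooth at $0+$, and by (5) so is $\psi_0$. Let $g_k,\pi_k\ge0$, for $k\ge2$, be their Taylor coefficients in powers of $-\lambda$. Then $g_2>0$, and (5) gives
$$(b-ak)g_k-\sum_{i+j=k+1}jg_ig_j=2\pi_k\ge0.$$
Hence $g_k=0$ for $k>d$. Let $k_0$ be the largest index with $g_{k_0}>0$. Taking $k=2k_0-1$ gives a contradiction.

For BBM, apply the same argument to $A(1-\lambda)+a\lambda$ and $\beta_0\mathbb E[(1-\lambda)^L-1+L\lambda]$. These functions satisfy (5) with $\chi=0$, and they have nonnegative coefficients in powers of $-\lambda$. ∎

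## 3. The tail of the jump measure

For $t>0$ put
$$n(t)=N(t,\infty),\qquad H(t)=\int_t^\infty n(u)\,du,\qquad\eta(t)=\frac1t\int(y\wedge t)^2N(dy).$$
By dominated convergence and Fubini's theorem, $H(t)\to0$, $\eta(t)\to0$ and $\int^\infty\eta(t)\,dt/t<\infty$.

We first check the claims about (3). Put $q=-r'$ and $K=Q(r)-2V=(a-r)tq$. Almost everywhere,
$$tK'=-\frac{Q'(r)}{a-r}K+2t\bar\Pi.\tag{6}$$
So $K$ stays positive. Therefore $r$ decreases, never reaches $0$, and exists for all $t\ge t_0$. Its limit is $0$, since otherwise $tr'$ would have a negative limit. Equation (6) can be rewritten as
$$(a-r)tq'+(b+r+tq)q=2\bar\Pi.\tag{7}$$
If $\rho=c$, then $0<tq\le r^2/(c-r)$. In that case $r$ is slowly varying, and integrating $(1/r)'$ gives
$$\liminf_{t\to\infty}r(t)\log t\ge c.\tag{8}$$

**Lemma 8.** $\int^\infty|H(t)-r(t)|\,dt/t<\infty$.

*Proof.* Put $h(t)=tG(1/t)$ and $\epsilon(t)=t\psi_0(1/t)$. Both are positive and decrease to $0$. Equation (5) becomes
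$$(a-h)th'=2\epsilon_1-Q(h),\qquad\epsilon_1=\epsilon+\chi(a-h)^2/(2t).\tag{9}$$
For $u\ge-1$,
$$|e^{-u}-1+u-(u-1)_+|\le(u\wedge1)^2\le4\big(1-(1+u)e^{-u}\big).$$
For $t\ge1$ it follows that $|h-H|\le\eta$ and
$$|\epsilon-V|\le\zeta\le-4t\epsilon',\qquad\text{where }\ \zeta(t)=\frac1t\Big(\beta+\int(y\wedge t)^2\Pi(dy)\Big).$$
Since $t\zeta(t)$ is positive and nondecreasing, also $|\epsilon_1-V|\le-Ct\epsilon'$.

Let $U=|h-r|\,(a-(h+r)/2)$. It suffices to prove $\int^\infty U\,dt/t<\infty$. Subtracting (3) from (9) gives, for almost all large $t$,
$$tU'\le-Ct\epsilon'-\frac{b-a+h+r}{a}\,U.\tag{10}$$
If $b>a$, we integrate (10) against $dt/t$ and are done.

Suppose $b=a$, and put $S=\sqrt{hr}$. Since $h'\le0$, equation (9) gives $2\epsilon\le h^2$. Also $2V\le r^2$, so Karamata's theorem gives
$$t\zeta(t)\le O(1)+2\int_{t_0}^tV(u)\,du=O(tr(t)^2).$$
Thus $\epsilon\le V+\zeta=O(r^2)$, and so $\sqrt\epsilon=O(S)$. Moreover, for large $t$,
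$$-\frac{tS'}S\le\frac12\Big(\frac h{a-h}+\frac r{a-r}\Big)\le\frac{3(h+r)}{4a}.$$
Combining this with (10) and $h+r\ge2S$, we get
$$t\Big(\frac US\Big)'\le-C\,\frac{t\epsilon'}{\sqrt\epsilon}-\frac U{2a}.$$
Since $\int^\infty(-\epsilon')\epsilon^{-1/2}dt<\infty$, integration finishes the proof. ∎

For $0<\delta\le1$, fix a smooth nondecreasing function $g$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[1+\delta,\infty)$. Constants may depend on $g$. Put
$$F(t)=\int g(y/t)N(dy),\qquad F_\Pi(t)=\int g(y/t)\Pi(dy).$$
Then
$$n((1+\delta)t)\le F(t)\le n(t),\qquad\bar\Pi((1+\delta)t)\le F_\Pi(t)\le\bar\Pi(t).\tag{11}$$
By Lemma 7, $F>0$. The next lemma shows that $F$ nearly solves (7).

**Lemma 9.** *As $t\to\infty$,*
$$(a-H)tF'+(b+H)F=2F_\Pi+O(\eta F).$$

*Proof.* Apply Lemma 6 to $f=g(\cdot/t)$, and note that $tF'=-\int yf'\,dN$. Write
$$y[\Delta_zf(y)-f(z)]=-(z-t)_+\,yf'(y)-(y-t)_+f(z)+\mathcal R(y,z),$$
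where
$$\mathcal R(y,z)=y[f(y+z)-f(y)-(z\wedge t)f'(y)]-(y\wedge t)f(z).$$
The first two terms integrate to $HtF'-HF$. The square bracket in $\mathcal R$ vanishes for $y>2t+1$. There are four cases.

* If $y,z\le t/2$, then $\mathcal R=0$.
* If $y,z>t/2$, then $|\mathcal R|\le Ct$.
* If $z\le t/2<y$, then $|\mathcal R|=|y\Delta_zf(y)|\le Cz^2/t$.
* If $y\le t/2<z$, then $|\mathcal R|=|y|\,|f(y+z)-f(z)|\le Cy^2/t$.

Therefore
$$|\mathcal R(y,z)|\le\frac Ct\Big((z\wedge t)^2\mathbf 1_{y>t/2}+(y\wedge t)^2\mathbf 1_{z>t/2}\Big).$$
For BBM we have $|y|,|z|\ge1$, so $|f(y+z)-f(y)-f(z)|$ obeys the same bound. We obtain
$$(a-H)tF'+(b+H)F=2F_\Pi+O\big(\eta(t)n(t/2)\big).\tag{12}$$

Since $n(t/2)\le F(t/4)$, it remains to prove $F(t/4)=O(F(t))$. By Lemma 7, we can choose $k>d+2$ such that $J(t)=t^kF(t)$ is unbounded on $[1,\infty)$. Call $t$ a *record* if $J(t)=\max_{[1,t]}J$. The records form a closed unbounded set.

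At a large record, $F(t/4)\le4^kF(t)$, so (12) gives $tJ'\ge(k-d-o(1))J>0$. Thus every large record is followed by an interval of records. Hence all large $t$ are records, and $F(t/4)\le4^kF(t)$ for all of them. ∎

Define
$$W(t)=\exp\int_{t_0}^t\frac{b+r(u)}{a-r(u)}\,\frac{du}u,\qquad I(t)=\int_{t_0}^tW(u)\bar\Pi(u)\,\frac{du}u.$$
The function $W$ is regularly varying with index $d$, and $W(t)\ge(t/t_0)^d$.

**Proposition 10.** *If $I(\infty)=\infty$, then $n\sim q\sim2I/(aW)$. If $I(\infty)<\infty$, then $Wn$ and $Wq$ have limits in $(0,\infty)$. In both cases $n\sim\kappa q$, with $\kappa$ as in Theorem 1, and*
$$\liminf_{t\to\infty}n(\lambda t)/n(t)\ge\lambda^{-d}\qquad(\lambda\ge1).\tag{13}$$

*Proof.* By Lemmas 8 and 9, for large $t$,
$$t(WF)'+\omega\,WF=(2/a+o(1))\,WF_\Pi,\qquad\text{where }\int^\infty|\omega(t)|\,\frac{dt}t<\infty.$$
The integrating factor $\exp\int\omega\,dt/t$ has a positive finite limit. So if $\int^\infty WF_\Pi\,du/u<\infty$, then $WF$ has a positive finite limit. Otherwise $WF\sim\frac2a\int_{t_0}^tWF_\Pi\,du/u$.

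By (11), this integral diverges exactly when $I$ does. In that case it lies between $((1+\delta)^{-d}-o(1))I(t)$ and $I(t)$. Now use $F(t)\le n(t)\le F(t/(1+\delta))$ and let $\delta\downarrow0$. This proves the first two assertions for $n$. Those for $q$ follow in the same way from (7), because $\int^\infty q\,dt<\infty$.

In both cases $Wn$ is asymptotic to a nondecreasing function, which gives (13). Also $n\sim\kappa q$ for some $\kappa\in(0,\infty)$, and hence $H\sim\kappa r$.

If $\rho=c$, then $\int^\infty r\,dt/t=\infty$ by (8), so Lemma 8 forces $\kappa=1$. If $\int_1^\infty y^d\,\Pi(dy)=\infty$, then $I(\infty)=\infty$, and again $\kappa=1$. ∎

## 4. The tail of the absorbed mass

### Proof of Theorem 1

For $f=g(\cdot/\tau)$, put $\Gamma_\tau(y)=y\int\Delta_zf(y)N(dz)$. Let $\tau_u=te^{-a(x-u)}$. Apply Dynkin's formula to $g(M_u/\tau_u)$. The drift term cancels the time derivative, so for $t\ge e^{ax}$,
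$$\mathbb Eg(M_x/t)=\int_0^x\mathbb E\,\Gamma_{\tau_u}(M_u)\,du.\tag{14}$$
For $0\le y\le\tau/2$ we have
$$y\,n((1+\delta)\tau)\le\Gamma_\tau(y)\le y\,n(\tau-y).$$
For $y>\tau/2$ we have $|\Gamma_\tau(y)|\le C\int(|z|\wedge (z^2/\tau))N(dz)=o(1)$ uniformly, because $\Gamma_\tau$ vanishes beyond $2\tau+1$.

Let $P(t)=\sup_{u\le x}\mathbb P(M_u>t)$ and $\theta=e^{-ax}/2$. Applying (14) at every $x'\le x$ gives
$$P(2t)\le Cn(\theta t)+o(1)P(\theta t).$$
By (13), the locally bounded function $P/n$ therefore satisfies
$$(P/n)(2t)\le C+o(1)(P/n)(\theta t).$$
Hence $P=O(n)$.

So the event $\{M_u>\tau/2\}$ contributes $o(n(\tau))$ to $\mathbb E\Gamma_\tau(M_u)$. By (13), the ratio $n(\tau-y)/n(\tau)$ is bounded for $y\le\tau/2$ and tends to $1$ for fixed $y$. Dominated convergence gives
$$(e^{au}-o(1))\,n((1+\delta)\tau)\le\mathbb E\Gamma_\tau(M_u)\le(e^{au}+o(1))\,n(\tau),\tag{15}$$
where the $o(1)$ terms are bounded uniformly in $u\le x$.

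Insert (15) in (14), noting that $n(\tau_u)\asymp n(t)$ uniformly in $u$. Use
$$\mathbb P(M_x>(1+\delta)t)\le\mathbb Eg(M_x/t)\le\mathbb P(M_x>t)$$
and (13), and let $\delta\downarrow0$. The result is
$$\mathbb P(M_x>t)\sim\int_0^xe^{au}n(\tau_u)\,du=\frac{e^{ax}}{at}\int_{te^{-ax}}^tn(y)\,dy.\tag{16}$$
Since $n\sim-\kappa r'$, the theorem follows. ∎

In particular, if $q$ is regularly varying with index $-p$, then
$$\mathbb P(M_x>t)\sim C_p(x)\,n(t)\sim\kappa\,C_p(x)\,q(t).\tag{17}$$

### Proof of Corollary 2

Write $s=\log t$, and let a dot denote $d/ds$.

(i) For every $\lambda>1$,
$$(1-1/\lambda)\int_{(\lambda t,\infty)}y\,\Pi(dy)\le V(t)\le\int_{(t,\infty)}y\,\Pi(dy).$$
So the stated limit is equivalent to $s^2V\to\alpha\gamma(\gamma-1)$.

Assume this limit, with $\gamma\ge1$. By (3), the function $z=sr/c$ satisfies
$$s\dot z=z+\frac c{c-r}\Big(\frac{s^2V}\alpha-z^2\Big),$$
and $\liminf z\ge1$ by (8). The limiting vector field is $(\gamma-z)(z+\gamma-1)$. It is positive on $(0,\gamma)$ and negative on $(\gamma,\infty)$. Since $\int^\infty ds/s=\infty$, we get $z\to\gamma$. Then
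$$tq=\frac{r^2-2V}{c-r}\sim\frac{\gamma c}{s^2},$$
and (17) applies with $p=1$.

Conversely, assume the tail asymptotics. Theorem 1 gives
$$r(te^{-cx})-r(t)\sim\gamma c^2x/s^2.$$
Summing along a geometric progression gives $r\sim\gamma c/s$. So $\gamma\ge1$ by (8). Now integrate the identity $2V=r^2+(c-r)\dot r$ over $[s-cx,s]$. The average of $2V$ over this interval is $(c^2\gamma(\gamma-1)+o(1))/s^2$. Since $V$ is monotone, $s^2V\to\alpha\gamma(\gamma-1)$.

(ii) Here $s^\theta V\to A/\theta$. Put $z=s^{\theta/2}r$ and $z_1=s^{1+\theta/2}K$. By (3) and (6),
$$s^{\theta/2}\dot z=o(1)z+\frac{2A/\theta+o(1)-z^2}{c-r},\qquad s^{\theta/2}\dot z_1=\Big(o(1)-\frac{2z}{c-r}\Big)z_1+2A+o(1).$$
Since $\int^\infty s^{-\theta/2}ds=\infty$, we get first $z\to\sqrt{2A/\theta}$ and then $z_1\to c\sqrt{A\theta/2}$. Now use $q\sim K/(ct)$ and (17). ∎

### Proof of Corollary 3

(i) Suppose the $d$-th moment is finite. Then $V=O(t^{1-d})$. Integrating (3) against $dt/t$ gives $\int^\infty r\,dt/t<\infty$. Hence $W\sim Ct^d$ and $I(\infty)<\infty$. Proposition 10 and (17) give the asymptotics.

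Conversely, suppose $\mathbb P(M_x>t)=O(t^{-d})$. Then $n=O(t^{-d})$ by (16), so $r=O(t^{1-d})$ and $W\sim Ct^d$. Thus $Wn$ is bounded, and Proposition 10 gives $I(\infty)<\infty$. This is the moment condition.

(ii) Karamata's theorem gives $I\sim W\bar\Pi/(d-p)\to\infty$. So $n\sim2\bar\Pi/(b-ap)$, and (17) applies. ∎

## 5. Proof of Theorem 4

Let $\mu$ be the law of $M_x$, and let $\mu_1(dy)=y\mu(dy)$. Hats denote Laplace transforms. With $v=-\log\hat\mu(\lambda)$, the backward and forward equations are
$$\partial_x\hat\mu(\lambda)=\Psi(v)e^{-v}=\Psi(\lambda)\hat\mu_1(\lambda).\tag{18}$$
We find the tail of the signed measure $\partial_x\mu$, and then recover $\mu_1$ by deconvolution.

**Step 1: the tail of $\partial_x\mu$.** We claim that (18) is the transform of a finite signed measure $D=D_1+D_2$, where $D_1\ge0$ and $D_2(t,\infty)/n(t)$ has a finite limit.

For BBM, take $D_1=\int\mu^{*(1+z)}N(dz)$ and $D_2=-N(\mathbb R)\mu$.

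For SBM, (K) implies $\int^\infty d\lambda/\Psi(\lambda)<\infty$ [KLMR, proof of Theorem 3.1]. So $\mu$ is compound Poisson: $v=\Lambda(1-\hat\nu)$ for a constant $\Lambda$ and a probability measure $\nu$. Expand $\Psi(\Lambda(1-s))=\sum_jA_js^j$. The coefficients with $j\ge2$ are nonnegative, and they are summable by monotone convergence. Take
$$D_1=\sum_{j\ge2}A_j\,\mu*\nu^{*j},\qquad D_2=A_0\,\mu+A_1\,\mu*\nu.$$
If an infinitely divisible law on $[0,\infty)$ has a regularly varying tail, that tail is equivalent to the tail of its Lévy measure [EGV]. Regularly varying tails also add asymptotically under convolution. With (17), this proves the claim.

For $f=g(\cdot/t)$, the second equality in (18) gives, as in Lemma 6,
$$\int f\,dD=a\,\mathbb E[M_xf'(M_x)]+\mathbb E\Gamma_t(M_x).$$
By (17), the first term is asymptotic to $apC_p(x)\,n(t)\int u^{-p}g'(u)\,du$. The second term is controlled by (15). Since $D_1\ge0$, we can sandwich its tail and let $\delta\downarrow0$. This yields
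$$D(t,\infty)\sim\big(apC_p(x)+e^{ax}\big)\,n(t).\tag{19}$$

**Step 2: a convolution equation.** Let $\lambda^*$ be the positive root of $\Psi$. For SBM this agrees with the earlier notation, by (4). For BBM with $N\{-1\}=0$ there is no such root, and we put $\lambda^*=\infty$. Define
$$f(y)=(1-e^{-\lambda^*y})\mathbf 1_{y>0},\qquad k(u)=\mathbf 1_{u\ge0}\int f(z-u)N(dz).$$
Then $0<k\le n$ on $(0,\infty)$, and $k\sim n$ at infinity. We claim that
$$k*\mu_1(t)=\int f(y-t)D(dy).\tag{20}$$
For SBM this holds for almost every $t>0$, and for BBM it holds for $t\in1+\ell\mathbb Z$.

*SBM.* For $y\ge0$,
$$\int_0^\infty e^{-\lambda t}f(y-t)\,dt=\frac1\lambda-\frac{e^{-\lambda^*y}}{\lambda-\lambda^*}+\frac{\lambda^*e^{-\lambda y}}{\lambda(\lambda-\lambda^*)}.$$
This function vanishes to second order at $y=0$. Both $\Psi$ and $\hat D$ vanish at $0$ and at $\lambda^*$. Integrating against $N$ gives
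$$\hat k(\lambda)=\frac{\lambda^*\Psi(\lambda)}{\lambda(\lambda-\lambda^*)}.$$
Integrating against $D$ and using (18) then gives (20).

In particular $\int k=a$. The Fourier transform of $k$ has no zeros. Indeed, $\int^\infty d\lambda/\Psi<\infty$ forces $N$ to charge every interval $(0,\varepsilon)$, so $\operatorname{Re}\Psi(i\theta)<0$ for real $\theta\ne0$.

*BBM.* Here $\mu$ lives on $1+\ell\mathbb Z$ and $N$ lives on $\ell\mathbb Z$. For $j\in\ell\mathbb Z$ we have $\mathcal Lf(j)=k(-j)$; when $j>0$, both sides vanish by the choice of $\lambda^*$. So (20) is the forward equation. Summing over $j$ gives $\sum_{j\in\ell\mathbb Z}k(j)=a/\ell$.

Put $\xi=e^{-\lambda^*\ell}$. Taking Fourier series of increments gives
$$(e^{-i\theta\ell}-1)\sum_{j\in\ell\mathbb Z}k(j)e^{-i\theta j}=\Psi(i\theta)\,\frac{1-\xi}{1-\xi e^{i\theta\ell}}.$$
Equation (4) extends to $\operatorname{Re}\lambda\ge0$. So $\Psi(i\theta)=0$ forces $\psi(i\theta)=0$, that is, $\theta\ell\in2\pi\mathbb Z$. Hence the Fourier series of $k$ on $\ell\mathbb Z$ has no zeros.

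In both models, the right side of (20) is the average of $D(t+\cdot\,,\infty)$ against the exponential law of rate $\lambda^*$. It therefore has the asymptotics (19).

**Step 3: deconvolution.** For BBM put $k_1=k$. For SBM put $k_1=k*\varphi$, where $\varphi$ is the probability density proportional to $e^{-u}\mathbf 1_{[0,1]}(u)$. This $k_1$ is continuous, directly Riemann integrable and positive on $(0,\infty)$. It has integral $a$, and its Fourier transform has no zeros.

In both cases $k_1\sim n$ and
$$k_1*\mu_1(t)\sim(apC_p(x)+e^{ax})\,n(t).$$
Let $\sigma(dy)=\mathbf 1_{y\ge1}\,\mu_1(dy)/n(y)$. By positivity of $k_1$, we have $\sup_t\sigma[t,t+1]<\infty$.

The region $y\le t/2$ contributes $(e^{ax}+o(1))n(t)$ to $k_1*\mu_1(t)$, by dominated convergence. On $y>t/2$, the ratio $n(y)/n(t)$ is bounded, and it tends to $1$ when $t-y$ stays bounded. Hence
$$k_1*\sigma(t)\to apC_p(x).$$

For SBM, the properties of $k_1$ and $\sigma$ just listed are the hypotheses of Wiener's second Tauberian theorem [Ko, Chapter II]. It gives $\phi*\sigma(t)\to pC_p(x)\int\phi$ for every continuous $\phi$ with compact support. For BBM, $k$ has a summable convolution inverse by Wiener's lemma. In both cases $\sigma(t,t+\ell]\to p\ell\,C_p(x)$. Therefore
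$$\mu(t,t+\ell]\sim p\ell\,C_p(x)\,n(t)/t,$$
and (17) finishes the proof. ∎

## 6. Proof of Theorem 5

We use three published facts. None needs an additional moment assumption.

* **(a)** [KLMR, Theorem 2.1] There is a unique decreasing solution of $\frac12w''+cw'=\psi(w)$ with $w(-\infty)=\lambda^*$, $w(0)=\lambda^*/2$ and $w(\infty)=0$. It satisfies $w(z+y)/w(z)\to e^{-cy}$ as $z\to\infty$. In particular $w(z)\le C_\varepsilon e^{-(c-\varepsilon)z}$ for $0<\varepsilon<c$.
* **(b)** [KLMR, Corollary 3.2] The right-most point of $Y$ has speed $c$ almost surely on survival.
* **(c)** [KMP, Theorem 1.1] The function $\Phi(x)=-\log\mathbb P_{\delta_x}(\mathcal S^c)$ is the unique monotone solution of $\frac12\Phi''-\rho\Phi'=\psi(\Phi)$ with $\Phi(0+)=0$ and $\Phi(\infty)=\lambda^*$.

### Step 1: the front without a barrier

The function $u$ is the increasing limit, as $\theta\to\infty$, of the solutions $u_\theta$ of
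$$\partial_tu=\tfrac12\partial_y^2u-\psi(u)\tag{21}$$
with initial data $\theta\mathbf 1_{y<0}$. By (K), $u(t,-\infty)=-\log\mathbb P(Y_t=0)$ is finite, and it decreases to $\lambda^*$.

Condition (K) also lets us define a function $\phi$ on $(0,\infty)$ by
$$y=\int_{\phi(y)}^\infty\Big(4\int_0^\xi\psi_0\Big)^{-1/2}d\xi.$$
Then $\frac12\phi''=\psi_0(\phi)$, $\phi(0+)=\infty$ and $\phi(\infty)=0$. By convexity of $\psi_0$, the function $e^{\alpha t}\phi(y)$ is a supersolution of (21). Hence
$$u(t,y)\le e^{\alpha t}\phi(y)\qquad(y>0).\tag{22}$$
For $t>0$, $u$ solves (21), and it is strictly decreasing in $y$ by the strong maximum principle. So $m_t$ is well defined. It is bounded above on bounded time intervals by (22), and $m_t/t\to c$ by (b).

We use the classical single-crossing principle [KPP; Br, Section 3]. Suppose the difference of two bounded solutions of (21) is initially $\ge0$ to the left of some point and $\le0$ to its right. Then at no later time is it negative at some $y_1$ and positive at some $y_2>y_1$.

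Apply this to $u_\theta$ and any spatial translate of $u(t+s,y)$, with $s>0$, or of $w(y-ct)$. Letting $\theta\to\infty$, we obtain for $0<t<t'$
$$u(t,m_t+y)\le u(t',m_{t'}+y)\le w(y)\qquad(y\ge0),\tag{23}$$
and the reverse inequalities for $y\le0$.

So $u(t,m_t+\cdot)$ converges to a function $w_\infty$ with limits $\lambda^*$ and $0$ at $\mp\infty$. The convergence is uniform, because these monotone functions are equi-Lipschitz for $t\ge2$ by parabolic regularity, and their limits at $\pm\infty$ converge.

Let $S_s$ be the solution operator of (21). Then $u(t+s,m_t+\cdot)\to S_sw_\infty$ uniformly, and $S_sw_\infty$ is strictly decreasing for $s>0$. Hence $m_{t+s}-m_t$ converges. Its limit is $cs$, since $m_t/t\to c$. Thus $S_sw_\infty=w_\infty(\cdot-cs)$, and $w_\infty=w$ by (a). We have proved that
$$u(t,m_t+\cdot)\to w\ \text{ uniformly},\qquad m_{t+s}-m_t\to cs\ \text{ locally uniformly in }s\ge0.\tag{24}$$
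Recall that $m$ is bounded above on bounded intervals. So for each $\varepsilon\in(0,c)$ there is $C$ such that, for all large $t$,
$$m_t-m_{t-s}\ge(c-\varepsilon)s-C\qquad(0\le s<t).\tag{25}$$

### Step 2: the effect of the barrier

In the rest of this section put $v=c-\rho>0$. Let $\tau$ be the hitting time of $0$ by a Brownian motion with drift $-\rho$, started from $z$ under $\mathrm E_z$.

Let $\bar U\ge0$ be a bounded solution of
$$\partial_s\bar U+\tfrac12\partial_z^2\bar U-\rho\,\partial_z\bar U=\psi(\bar U)\quad\text{on }[0,t)\times\mathbb R,$$
with terminal data $\bar U(t,\cdot)$. The function
$$U(s,z)=-\log\mathbb E_{\delta_z}\exp\big(-\langle\bar U(t,\cdot),X^+_{t-s}\rangle\big)$$
solves the same problem on $z>0$, with boundary value $0$. Since $\psi'\ge-\alpha$, the Feynman–Kac formula gives
$$0\le\bar U(s,z)-U(s,z)\le\mathrm E_z\big[e^{\alpha\tau}\bar U(s+\tau,0);\ \tau<t-s\big].\tag{26}$$

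Under $\mathrm E_x$, the density of $\tau$ at $s$ is $e^{\rho x-\rho^2s/2}$ times the driftless density. Also $\alpha-\rho^2/2-cv=-v^2/2$. So by (a) we can fix a small $\varepsilon\in(0,v\wedge c)$ such that, for all $x>0$, $y\in\mathbb R$ and $s\ge0$,
$$\mathrm E_x\big[e^{\alpha\tau}w(y+(v-\varepsilon)\tau);\ s<\tau<\infty\big]\le Ce^{\rho x-(c-\varepsilon)y-v^2s/4}.\tag{27}$$

### Step 3: the random shift

Put $Z_s(y)=\langle w(y+vs-\cdot),X_s^+\rangle$. Apply (26) with $\bar U(s,z)=w(y+vs-z)$. The first inequality shows that $e^{-Z_s(y)}$ is a submartingale. Thus $Z_s(y)$ converges almost surely to some $Z(y)\in[0,\infty]$.

For any compactly supported initial measure and fixed $j$, the first moment formula and the Gaussian tail bound give
$$\mathbb EX_s^+(vs-j,\infty)=O(s^{-1/2}).$$
By the ratio limit in (a), it follows that $Z(y)=e^{-cy}Z$, where $Z=Z(0)$. From (26) and (27),
$$0\le w(y-x)+\log\mathbb E_{\delta_x}\exp(-e^{-cy}Z)\le Ce^{\rho x-(c-\varepsilon)y}.\tag{28}$$
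Letting $y\to\infty$ shows that $Z<\infty$ almost surely.

Let $\Phi_0(x)=-\log\mathbb P_{\delta_x}(Z=0)$. Extinction implies $Z=0$, so $0\le\Phi_0\le\Phi$. Taking $y=x-j$ in (28) gives $\liminf_{x\to\infty}\Phi_0(x)\ge w(-j)$ for every $j$. Hence $\Phi_0(0+)=0$ and $\Phi_0(\infty)=\lambda^*$.

The event $\{Z=0\}$ is invariant under time shifts. The Markov and branching properties therefore give
$$e^{-\Phi_0(x)}=\mathbb E_{\delta_x}e^{-\langle\Phi_0,X_t^+\rangle}\qquad(t\ge0).$$
So $\Phi_0$ solves the differential equation in (c). By uniqueness for initial value problems, $0<\Phi_0<\lambda^*$ on $(0,\infty)$. Every critical point of $\Phi_0$ is then a strict local maximum. Since $\Phi_0(\infty)=\lambda^*$, there can be no critical point.

Thus $\Phi_0$ is monotone, and $\Phi_0=\Phi$ by (c). This proves that $\{Z>0\}=\mathcal S$ almost surely.

### Step 4: convergence

Fix $y$. Apply (26) to $u_\theta(t-s,m_t-\rho s+y-z)$ and let $\theta\to\infty$. For large $t$, this gives (26) for
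$$\bar U(s,z)=u(t-s,m_t-\rho s+y-z),\qquad U(s,z)=-\log\mathbb P_{\delta_z}(R_{t-s}\le m_t-\rho t+y).$$
By (23) and (25), there is $s_0$ such that
$$\bar U(s,0)\le w(y-C+(v-\varepsilon)s)\qquad(s_0\le s<t).$$
For $s\ge s_0$, the first moment formula, the Markov property and (27) now give
$$\mathbb E_{\delta_x}\langle\bar U(s,\cdot)-U(s,\cdot),X_s^+\rangle\le\mathrm E_x\big[e^{\alpha\tau}\bar U(\tau,0);\ s<\tau<t\big]\le C_{x,y}\,e^{-v^2s/4}.$$

By the Markov property,
$$\mathbb P_{\delta_x}(R_t\le m_t-\rho t+y)=\mathbb E_{\delta_x}e^{-\langle U(s,\cdot),X_s^+\rangle}.$$
For fixed $s$, (24) shows that $\bar U(s,z)\to w(y+vs-z)$ uniformly in $z$ as $t\to\infty$. Hence
$$\limsup_{t\to\infty}\Big|\mathbb P_{\delta_x}(R_t\le m_t-\rho t+y)-\mathbb E_{\delta_x}e^{-Z_s(y)}\Big|\le C_{x,y}\,e^{-v^2s/4}.$$
Let $s\to\infty$, subtract $\mathbb P_{\delta_x}(\mathcal S^c)$, and divide by $\mathbb P_{\delta_x}(\mathcal S)$. This gives the stated limit.

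### Step 5: the centring

Assume (1). By [RSZ, Proposition 1.1(1) and Theorem 1.3(1)], a solution of (21) centred at $m_t^*$ converges to a translate of $w$, provided its initial datum $u_0\ge0$ is bounded, nontrivial, and satisfies $\int_0^\infty ye^{cy}u_0(y)\,dy<\infty$.

By (22), $u(t,1)$ is bounded for $t\le1$. Comparison with the linear equation on $y>1$ shows that $u(1,\cdot)$ has a Gaussian tail. So the cited result applies to $u_0=u(1,\cdot)$, and $m_t-m_t^*$ converges.

Now assume $\int_1^\infty y\log^2y\,\Pi(dy)=\infty$. The function $\pi(y)=e^{cy}w(y)$ satisfies $\pi''=2\pi\psi_0(w)/w$ and $\pi(-\infty)=0$. So it is convex and increasing. For large $y$ it follows that $\pi(y)\ge y/C$ and $\psi_0(w)/w\ge V(1/w)\ge V(e^{cy})$. Our assumption says that $\int^\infty yV(e^{cy})\,dy=\infty$. Hence $\pi(y)/y\to\infty$.

Let $\tilde u$ correspond to the mechanism with the same $\alpha$ and $\beta$, and with $\Pi$ restricted to $(0,1]$. This mechanism satisfies (K) and (1), and $u\le\tilde u$ by comparison. Thus $\tilde u(t,m_t^*+y)\to\tilde w(y)$, where $\tilde w(y)=O(ye^{-cy})$ by [KLMR, Theorem 2.6].

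If $m_t-m_t^*\ge-C$ along a sequence $t\to\infty$, then (24) would give $w(y+C)\le\tilde w(y)$ for all $y$. This contradicts $\pi(y)/y\to\infty$. Hence $m_t-m_t^*\to-\infty$. ∎
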